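\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the interval theorem\\ for $B_{\alpha}$-spectral radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite simple graph $G$ and $0\le\alpha\le1$, consider the matrix
$B_\alpha(G)=(1-\alpha)D(G)+(2\alpha-1)A(G)$, and set $a_\alpha=1-\alpha$ and
$b_\alpha=|2\alpha-1|$. Belardo, Huntington, Oliveira, and Trevisan proved
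that, for $\alpha\ne1/2$ and $d\ge3$, each point of
\[
 \left[a_\alpha d+2b_\alpha\sqrt{d-1},\,(a_\alpha+b_\alpha)d\right]
\]
is a limit of pairwise distinct $B_\alpha$-spectral radii of connected
bipartite graphs with degrees at most $d$. Their argument rests on the
existence of bipartite Ramanujan graphs of every degree. We give a short proof
whose only outside ingredient is the Perron--Frobenius theorem. It chooses one
extremal graph and compares it with a double cover and with a subgraph
missing one edge. The same proof improves the uniform error of approximation
by graphs on at most $N$ vertices from $O(N^{-1/2})$ to $O(N^{-1})$.
\end{abstract}

\section{Introduction}

Write $A(G)$ for the adjacency matrix of a finite simple graph $G$ and $D(G)$
for its diagonal matrix of degrees. The matrices
\[
 B_\alpha(G)=(1-\alpha)D(G)+(2\alpha-1)A(G),\qquad 0\le\alpha\le1,
\]
were defined in \cite{SDD}. They give the Laplacian at $\alpha=0$, one third of
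the signless Laplacian at $\alpha=2/3$, and the adjacency matrix at
$\alpha=1$. Let $\rho_{B_\alpha}(G)$ be the spectral radius of $B_\alpha(G)$.

The study of accumulation points of spectral radii goes back to Hoffman
\cite{Hoffman}. For the adjacency matrix, these points fill the half-line
$[\sqrt{2+\sqrt5},\infty)$, by a theorem of Shearer \cite{Shearer}. Guo
\cite{Guo} considered the Laplacian, and Oliveira and Trevisan \cite{OT}
considered convex combinations of $D$ and $A$. Alon and Wei
\cite[Lemma~3.1]{AlonWei} showed that the adjacency spectral radii of graphs
with degrees at most $d$ are dense in $[2\sqrt{d-1},d]$.

\begin{definition}
A real number is a $B_\alpha$-\emph{limit point} if it is the limit of a
sequence of pairwise distinct numbers $\rho_{B_\alpha}(G_k)$. These limit
points form the set $\mathcal L_B(\alpha)$.
\end{definition}

Our subject is the main theorem of Belardo, Huntington, Oliveira, and Trevisan
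\cite[Theorem~1.2]{BHOT}. In their notation,
\[
 a_\alpha:=1-\alpha,\qquad b_\alpha:=|2\alpha-1|,\qquad
 w_\alpha:=a_\alpha+b_\alpha .
\]

\begin{theorem}[Interval theorem]\label{thm:main}
For $\alpha\in[0,1]\setminus\{1/2\}$ and an integer $d\ge3$, each point of
\[
 I_d(\alpha):=\left[a_\alpha d+2b_\alpha\sqrt{d-1},\,w_\alpha d\right]
\]
is a limit of pairwise distinct $B_\alpha$-spectral radii of connected
bipartite graphs of maximum degree at most $d$. In particular,
$I_d(\alpha)\subseteq\mathcal L_B(\alpha)$.
\end{theorem}

The proof in \cite{BHOT} follows the strategy of Alon and Wei. It takes a
large bipartite Ramanujan graph, supplied by the theorem of Marcus, Spielman,
and Srivastava \cite{MSS}, and removes vertices one at a time. Averaging keeps
each step short, and the spectral gap forces the process down to the left
endpoint of $I_d(\alpha)$.

The proof below needs no expanders, no graphs of large girth, and no chain of
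subgraphs. Given a target $t$ and a bound $N$ on the number of edges, we
choose a graph whose spectral radius exceeds $t$ by as little as possible, and
we break ties in favor of more edges. This graph is not a tree, so it has a
connected double cover with the same spectral radius. It must therefore have
more than $N/2$ edges. Then one of its edges can be deleted at a cost of
$O(1/N)$, and by minimality this takes the spectral radius to $t$ or below.

The individual tools are known. The bound for trees is classical (see
\cite{Stevanovic}), and we prove it by orienting edges, as in \cite{Hayes}.
The double cover is a $2$-lift, whose effect on the spectrum is described in
\cite{BiluLinial}. The deletion estimate is a simpler edge version of the
vertex averaging in \cite[Lemma~2.4]{BHOT} and \cite[Lemma~3.1]{AlonWei}. In
related work, Tim\'ar \cite{Timar} used lifts of large girth and successive
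subdivisions to give an elementary proof of a density theorem for
non-backtracking spectral radii. Our contribution is the extremal choice,
which allows a single $2$-lift to take the place of the Ramanujan graphs.

As in \cite[Corollary~1.3]{BHOT}, the intervals join up for large $d$.

\begin{corollary}[Half-line]\label{cor:halfline}
If $\alpha\in[0,1]\setminus\{1/2\}$ and
$d_\alpha:=\lceil(1+\sqrt{w_\alpha/b_\alpha})^2\rceil$, then
\[
 \left[a_\alpha d_\alpha+2b_\alpha\sqrt{d_\alpha-1},\,\infty\right)
 \subseteq\mathcal L_B(\alpha).
\]
\end{corollary}

Section~\ref{sec:proof} contains the complete proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:halfline}.
Section~\ref{sec:other} shows that the same argument produces further
intervals.

\section{The interval theorem by an extremal choice}\label{sec:proof}

Fix $a\ge0$ and $b>0$. Put $M(G)=aD(G)+bA(G)$, and let $\rho(G)$ be the largest
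eigenvalue of this nonnegative symmetric matrix, which is also its spectral
radius. Thus $\rho(G)$ is the maximum over unit vectors $x$ of
\begin{equation}\label{eq:form}
 x^TM(G)x=\sum_{uv\in E(G)}q_{uv}(x),\qquad
 q_{uv}(x):=a(x_u^2+x_v^2)+2bx_ux_v .
\end{equation}
If $G$ is connected, then $M(G)$ is irreducible. The Perron--Frobenius theorem
\cite[Section~2.2]{BrouwerHaemers} then gives two facts.
\begin{enumerate}[label=\textup{(PF\arabic*)},leftmargin=3.5em]
\item $M(G)$ has a positive eigenvector, and every positive eigenvector has
eigenvalue $\rho(G)$.
\item $\rho(G-e)<\rho(G)$ for every edge $e$, since
$0\le M(G-e)\le M(G)$ entrywise and $M(G-e)\ne M(G)$.
\end{enumerate}

\subsection{Trees and double covers}

\begin{lemma}[Tree bound]\label{lem:tree}
If $d\ge2$ and $T$ is a tree of maximum degree at most $d$, then
$\rho(T)\le ad+2b\sqrt{d-1}$.
\end{lemma}

\begin{proof}
Put $s=\sqrt{d-1}$ and root $T$ at a vertex of degree at most $1$. Every vertex
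then has at most one parent and at most $s^2$ children. Let $x$ be a unit
vector. If $u$ is the parent of $v$, then $2x_ux_v\le x_u^2/s+sx_v^2$. Summing
over the edges gives $x^TA(T)x\le s^2/s+s=2s$. Also $x^TD(T)x\le d$.
\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
Let $H$ be a connected bipartite graph containing a cycle. There is a connected
bipartite graph $H^*$ with the same maximum degree as $H$, with twice as many
edges, and with $\rho(H^*)=\rho(H)$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge on a cycle, so that $H-uv$ is connected. Take two disjoint
copies of $H-uv$, marking the vertices of the second with primes, and add the
edges $uv'$ and $u'v$. The resulting graph $H^*$ is connected and has
$2|E(H)|$ edges. The projection $\pi\colon V(H^*)\to V(H)$ maps the neighbors
of each vertex $y$ bijectively onto the neighbors of $\pi(y)$. Hence $\pi$
preserves degrees, and a bipartition of $H$ pulls back to one of $H^*$. For the
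same reason, a positive eigenvector $x$ of $M(H)$ pulls back to a positive
eigenvector $x\circ\pi$ of $M(H^*)$ with the same eigenvalue. Now apply (PF1).
\end{proof}

\subsection{The extremal graph and the main theorem}

\begin{theorem}[Approximation from above]\label{thm:approx}
Let $d\ge3$ and $N\ge d^2$ be integers, and let
$ad+2b\sqrt{d-1}\le t<(a+b)d$. Some connected bipartite graph $H$, with maximum
degree at most $d$ and at most $N$ edges, satisfies
\[
 t<\rho(H)<t+\frac{2(a+b)d}{N}.
\]
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the family of connected bipartite graphs with maximum
degree at most $d$, at most $N$ edges, and $\rho>t$. It is finite up to
isomorphism, and it contains $K_{d,d}$ because $\rho(K_{d,d})=(a+b)d$. Choose
$H\in\mathcal F$ with $\rho(H)$ as small as possible and, subject to this, with
as many edges as possible. Let $m=|E(H)|$.

By Lemma~\ref{lem:tree}, $H$ is not a tree, so Lemma~\ref{lem:double} applies.
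The graph $H^*$ has the same spectral radius as $H$ and more edges, so
$H^*\notin\mathcal F$. The only condition it can violate is the bound on the
number of edges. Hence $2m>N$.

Let $x$ be a unit eigenvector for $\rho(H)$. By \eqref{eq:form}, the $m$
numbers $q_e(x)$ add up to $\rho(H)$, so some edge $e$ has
$q_e(x)\le\rho(H)/m$. By (PF2), every component of $H-e$ has spectral radius
less than $\rho(H)$. No component belongs to $\mathcal F$, by the choice of
$H$, and so $\rho(H-e)\le t$. Therefore
\[
 t\ \ge\ \rho(H-e)\ \ge\ x^TM(H-e)x\ =\ \rho(H)-q_e(x)\ \ge\
 \rho(H)-\frac{\rho(H)}{m}.
\]
Since $\rho(H)\le\rho(K_{d,d})=(a+b)d$ and $m>N/2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a=a_\alpha$ and $b=b_\alpha>0$. If $\alpha>1/2$, then $B_\alpha=M$. If
$\alpha<1/2$ and $H$ is bipartite, let $S$ be the diagonal matrix with entries
$1$ on one part and $-1$ on the other; then $S^{-1}B_\alpha(H)S=M(H)$. In both
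cases $\rho_{B_\alpha}(H)=\rho(H)$ for every bipartite graph $H$.

The interval $I_d(\alpha)$ has positive length, because $2\sqrt{d-1}<d$. By
Theorem~\ref{thm:approx} with $N$ large, each nonempty open subinterval of
$I_d(\alpha)$ contains $\rho_{B_\alpha}(H)$ for some connected bipartite $H$ of
maximum degree at most $d$. Hence every point of $I_d(\alpha)$, including both
endpoints, is a limit of pairwise distinct values of this kind.
\end{proof}

\begin{remark}[The rate of approximation]\label{rem:rate}
The graph $H$ chosen above is connected and contains a cycle, so it has at most
$N$ vertices. The error is thus $O(N^{-1})$ in terms of the order, uniformly in
$t$. The corresponding bound in \cite[Remark~2.7]{BHOT} is $O(N^{-1/2})$, and
Problem~(P4) of that paper asks for an improvement.
\end{remark}

\subsection{The half-line}

\begin{proof}[Proof of Corollary~\ref{cor:halfline}]
We repeat the calculation of \cite{BHOT}. The intervals $I_d(\alpha)$ and
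$I_{d+1}(\alpha)$ meet when $a_\alpha(d+1)+2b_\alpha\sqrt d\le w_\alpha d$.
This inequality rearranges to $(\sqrt d-1)^2\ge w_\alpha/b_\alpha$, which holds
for all $d\ge d_\alpha$. Since $d_\alpha\ge4$, Theorem~\ref{thm:main} applies to
all these intervals, and their union is the stated half-line.
\end{proof}

\section{Intervals from other starting graphs}\label{sec:other}

Any connected bipartite graph $G$ can play the role of $K_{d,d}$. Let $\tau(G)$
be the supremum of $\rho(T)$ over the finite subtrees $T$ of the universal
covering tree of $G$.

\begin{proposition}[An arbitrary starting graph]\label{prop:cover}
Let $G$ be a connected bipartite graph with $\tau(G)<\rho(G)$. Each point of
$[\tau(G),\rho(G)]$ is a limit of pairwise distinct values $\rho(H)$, where $H$
is connected and bipartite and has maximum degree at most that of $G$.
\end{proposition}

\begin{proof}
Consider the graphs that admit a homomorphism to $G$ which is injective on
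every neighborhood. They are bipartite and obey the degree bound. They include
$G$, and they are closed under taking subgraphs and under the construction in
Lemma~\ref{lem:double}. A tree among them embeds in the universal cover of $G$,
so its spectral radius is at most $\tau(G)$.

For $\tau(G)\le t<\rho(G)$ and $N\ge|E(G)|$, let $\mathcal F$ consist of the
connected graphs of this kind with at most $N$ edges and $\rho>t$. The proof of
Theorem~\ref{thm:approx}, with $G$ in place of $K_{d,d}$, gives
$H\in\mathcal F$ with $t<\rho(H)<t+2\rho(G)/N$. The values $\rho(H)$ are
therefore dense in $[\tau(G),\rho(G)]$.
\end{proof}

\section{Concluding remarks and open directions}

Theorem~\ref{thm:approx} holds for all $a\ge0$ and $b>0$, so it also implies
the weighted interpolation theorem \cite[Theorem~2.6]{BHOT}. Ramanujan graphs
enter that paper's half-line results only through this theorem. They can
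therefore be dispensed with for the matrices $\beta D+(1-\beta)A$, for the
deformed Laplacian, and for the Laplacian half-line $[29/5,\infty)$. The last
of these still depends on the finite covering certificate of \cite{BHOT}, which
we have not replaced. We close with two questions.

\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=3em]
\item What is the best uniform error in Theorem~\ref{thm:approx}, and can a
graph with error $O(N^{-1})$ be found in time polynomial in $N$? The extremal
choice proves only that such a graph exists.
\item For $a=b=1$, do the intervals of Proposition~\ref{prop:cover} cover
$(9/2,29/5)$? If so, the Laplacian half-line would extend down to $9/2$, as
asked in Problem~(P1) of \cite{BHOT}.
\end{enumerate}

\end{document}
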